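\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathsf{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ev}[2]{[\![#1]\!]_{#2}}
\newcommand{\restr}[1]{{\restriction}_{#1}}
\newcommand{\un}[1]{\widehat{#1}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\size}{size}
\newcommand{\tbl}[2]{{\footnotesize
  \begin{tabular}{|#1|}\hline #2\\\hline\end{tabular}}}

\begin{document}

\title[A short decidability proof for relational lattices]
{A short proof that the equational theory of \\
  relational lattices is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
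Under the natural join and the inner union, the tables of a database
form a lattice, called a relational lattice.

Santocanale proved that the equational theory of these lattices is
decidable, by showing that an invalid inclusion $t \leq s$ has a finite
countermodel of bounded size. His proof goes through generalized
ultrametric spaces, their injective objects, and several families of
auxiliary lattices.

We obtain the same theorem by two elementary operations on tables: we
delete the rows that the failure does not need, and we merge the columns
that occur in the same tables. The resulting bound on the number of
columns is $2^{m}$, with $m$ the number of variables, whereas the previous
bound was exponential in the square of the size of the terms.
\end{abstract}

\maketitle

\section{Introduction}

Two tables of a database can be combined even when their headers differ.
Their \emph{natural join} pastes together the rows that agree on the shared
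columns; their \emph{inner union} keeps the shared columns only, and
collects what is left of the rows of either table. Tropashko and Spight
\cite{Tropashko,SpightTropashko} observed that these operations are the
meet and the join of a lattice. This is the relational lattice $\R(D,A)$ of
all the tables with column names in $A$ and entries in $D$. For example,
from
\begin{center}
  $x$ \;=\;
  \tbl{lll}{Title & Year & Shelf \\\hline
    Emma & 1815 & a \\ Ivanhoe & 1819 & b}
  \qquad
  $y$ \;=\;
  \tbl{ll}{Shelf & Floor \\\hline a & 1 \\ c & 2}
\end{center}
we get
\begin{center}
  $x \land y$ \;=\;
  \tbl{llll}{Title & Year & Shelf & Floor \\\hline Emma & 1815 & a & 1}
  \qquad
  $x \vee y$ \;=\;
  \tbl{l}{Shelf \\\hline a \\ b \\ c}
\end{center}

Litak, Mikul\'as, and Hidders \cite{LMH} studied the laws of these lattices
and showed that their quasiequational theory is undecidable, once a header
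constant is added to the signature. Santocanale \cite{San17} removed the
need for this constant. He then proved in \cite{San18} that the equational
theory is, by contrast, decidable. The main theorem of that paper is the
following: \emph{an inclusion $t \leq s$ that fails in some $\R(D,A)$ also
fails in some $\R(E,B)$ with $\card(E) \leq \size(t)$ and
$\card(B) \leq 2^{p(k)}$}. Here $k$ is the larger of the sizes of $t$ and
$s$, and $p(k) = (k^{2}+3k)/2$.\footnote{This is the value of $p$ computed
in the proof. In the statement of the arXiv version, $k^{2}$ is misprinted
as $2^{k^{2}}$, which only weakens the bound.}

We give here a short and self-contained proof of this theorem, with $p(k)$
replaced by the number $m \leq k+1$ of variables of the inclusion
(Theorem~\ref{thm:main}). There are two steps. Firstly, a row of the value
of $t$ is produced from at most one input row for each leaf of $t$. The
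other input rows can be deleted, since deleting them adds no row to the
value of $s$. Secondly, columns that occur in exactly the same input
tables, such as Title and Year above, are never separated by the two
operations. They can therefore be merged into a single column. At most
$2^{m}$ columns remain and, as there are few rows, each column holds few
values.

The proof in \cite{San18}, the only earlier one that we know of, represents
$\R(D,A)$ as the lattice of a generalized ultrametric space, and passes to
a finite subspace. The lattice of this subspace need not be relational, and
much of the work consists in finding the way back: the subspace is extended
to a pairwise complete one, which is recognized as a product through the
characterization of injective spaces, and whose lattice is then shown, by
means of EA-duets, to be a quotient of a sublattice of a relational
lattice. We need none of this. Our first step changes the valuation and
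leaves the lattice alone, and our second step is a lattice embedding.

The ingredients of both steps have precedents. Lemma~\ref{lem:witness} is
the counterpart, for tables, of the tableau $T(f,t)$ of \cite{San18}. It is
also a form of the small witness property of positive queries, familiar
from the work of Chandra and Merlin \cite{CM} and of Sagiv and Yannakakis
\cite{SY} on queries over a fixed schema; see \cite{LMH} for a comparison of
the expressions of \cite{SY} with lattice terms. Grouping attributes by the
tables in which they occur underlies the polymorphic type inference of Van
den Bussche and Waller \cite{VdBW}. The notion of a glue is adapted from
\cite{San18}, which uses a partition of the attributes that depends on the
rows as well as on the headers. Our contribution is to observe that these
ideas, when applied directly to tables, make up a whole proof.

\smallskip

We proceed in the following order. Sections~\ref{sec:notions}
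and~\ref{sec:lattices} fix the notation for terms and for relational
lattices. Rows are deleted in Section~\ref{sec:rows}. In
Section~\ref{sec:columns} we merge columns and derive the main theorem.
Section~\ref{sec:conclusions} comments on the scope of the argument.

\section{Elementary notions on lattices and terms}
\label{sec:notions}

We refer to \cite{DP} for the basic vocabulary of lattice theory. All our
lattices are bounded. \emph{Sublattices} contain $\bot$ and $\top$, and
\emph{embeddings} are injective maps preserving $\land$, $\vee$, $\bot$,
and $\top$.

\emph{Terms} are built from variables and the constants $\bot,\top$ by the
binary operations $\land,\vee$. Viewing a term $r$ as a tree, we write
$\size(r)$ for its number of nodes and $\ell(r)$ for its number of leaves,
so that $\size(r) = 2\ell(r)-1$. A \emph{valuation} in a lattice $L$ is a
map $v : \X \to L$, where $\X$ is a finite set containing the variables of
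the terms under consideration, and $\ev{r}{v}$ is the value of $r$
under~$v$.

An \emph{inclusion} $t \leq s$ \emph{fails under $v$} if
$\ev{t}{v} \not\leq \ev{s}{v}$, and it \emph{fails in $L$} if it fails under
some valuation in $L$. As $t = s$ amounts to $t \leq s$ and $s \leq t$, it
is enough to decide inclusions.

\section{The lattices $\R(D,A)$}
\label{sec:lattices}

Let $A$ and $D$ be arbitrary sets, of \emph{attributes} and of
\emph{values}. We write $D^{\alpha}$ for the set of functions from $\alpha$
to $D$, and $f\restr{\alpha}$ for the restriction of $f$ to $\alpha$. A
\emph{table} is a pair $(\alpha,T)$ with $\alpha \subseteq A$ and
$T \subseteq D^{\alpha}$; we call $\alpha$ its \emph{header} and the members
of $T$ its \emph{rows}. The \emph{relational lattice} $\R(D,A)$ is the set
of all tables, with the operations
\begin{align}
  \label{eq:meet}
  (\alpha_{1},T_{1}) \land (\alpha_{2},T_{2})
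  & := (\alpha_{1} \cup \alpha_{2},\;
    \{ f \in D^{\alpha_{1} \cup \alpha_{2}} \mid
    f\restr{\alpha_{i}} \in T_{i} \text{ for } i = 1,2 \})\,, \\
  \label{eq:join}
  (\alpha_{1},T_{1}) \vee (\alpha_{2},T_{2})
  & := (\alpha_{1} \cap \alpha_{2},\;
    \{ f\restr{\alpha_{1} \cap \alpha_{2}} \mid
    f \in T_{1} \cup T_{2} \})\,.
\end{align}
Its bounds are $\bot = (A,\emptyset)$, which has no row, and
$\top = (\emptyset,\{\emptyset\})$, whose only row is the empty function.
The order can be read off from \eqref{eq:join}:
\begin{equation}
  \label{eq:order}
  (\alpha_{1},T_{1}) \leq (\alpha_{2},T_{2})
  \quad\text{iff}\quad
  \alpha_{2} \subseteq \alpha_{1} \text{ and }
  f\restr{\alpha_{2}} \in T_{2} \text{ for every } f \in T_{1}\,.
\end{equation}
These formulas are all that we shall use about relational lattices.

\section{Failures from many to few rows}
\label{sec:rows}

In this section all the valuations take their values in one lattice
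$\R(D,A)$.

\begin{definition}
  For tables $R$ and $S$, we write $R \sqsubseteq S$ if they have the same
  header and every row of $R$ is a row of $S$. For valuations, we write
  $w \sqsubseteq v$ if $w(x) \sqsubseteq v(x)$ for each $x \in \X$. The
  \emph{weight} of $w$ is the sum, over $x \in \X$, of the number of rows
  of $w(x)$.
\end{definition}

In \eqref{eq:meet} and \eqref{eq:join}, the header of the result depends
only on $\alpha_{1}$ and $\alpha_{2}$, while its set of rows grows with
$T_{1}$ and $T_{2}$. Hence, for every term $r$,
\begin{equation}
  \label{eq:mono}
  w \sqsubseteq v \quad\text{implies}\quad
  \ev{r}{w} \sqsubseteq \ev{r}{v}\,.
\end{equation}

\begin{lemma}
  \label{lem:witness}
  If $f$ is a row of $\ev{r}{v}$, then $f$ is a row of $\ev{r}{w}$ for some
  $w \sqsubseteq v$ of weight at most $\ell(r)$.
\end{lemma}
\begin{proof}
  We use induction on $r$. The case $r = \bot$ does not arise.
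  \begin{itemize}
  \item If $r = \top$, delete all the rows of all the tables $v(x)$. If $r$
    is a variable, delete all of them except the row $f$ of $v(r)$.
  \item If $r = r_{1} \land r_{2}$, then, for $i = 1,2$, $f$ restricts to a
    row $f_{i}$ of $\ev{r_{i}}{v}$. Let $w_{i}$ be given by the induction
    hypothesis for $f_{i}$, and let $w(x)$ keep the rows of both $w_{1}(x)$
    and $w_{2}(x)$. The weight of $w$ is at most
    $\ell(r_{1}) + \ell(r_{2}) = \ell(r)$. By \eqref{eq:mono}, each $f_{i}$
    is a row of $\ev{r_{i}}{w}$, so $f$ is a row of $\ev{r}{w}$.
  \item If $r = r_{1} \vee r_{2}$, then $f$ is the restriction of a row $g$
    of $\ev{r_{i}}{v}$, for some $i$. Let $w$ be given by the induction
    hypothesis for $g$. As $\ev{r}{w}$ and $\ev{r}{v}$ have the same
    header, $f$ is a row of $\ev{r}{w}$. \qedhere
  \end{itemize}
\end{proof}

\begin{proposition}
  \label{prop:rows}
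  If $t \leq s$ fails under $v$, then it fails under some $w \sqsubseteq v$
  of weight at most $\ell(t)$.
\end{proposition}
\begin{proof}
  Let $\ev{t}{v} = (\alpha,T)$ and $\ev{s}{v} = (\alpha',T')$. By
  \eqref{eq:mono}, the two headers are the same under every
  $w \sqsubseteq v$. So, if $\alpha' \not\subseteq \alpha$, we can delete
  all the rows. Otherwise, by \eqref{eq:order}, there is $f \in T$ with
  $f\restr{\alpha'} \notin T'$. Lemma~\ref{lem:witness} gives
  $w \sqsubseteq v$, of weight at most $\ell(t)$, such that $f$ is a row of
  $\ev{t}{w}$. By \eqref{eq:mono}, $f\restr{\alpha'}$ is not a row of
  $\ev{s}{w}$.
\end{proof}

\section{Transfer of the failure to a finite lattice $\R(E,B)$}
\label{sec:columns}

We now merge the columns that the headers do not tell apart, and number the
values found in each merged column.

\begin{proposition}
  \label{prop:columns}
  Let $w : \X \to \R(D,A)$ have weight at most $n$, and let
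  $m = \card(\X)$. Then the tables $w(x)$ lie in a sublattice of $\R(D,A)$
  that embeds into a lattice $\R(E,B)$ with $E = \{1,\ldots,n\}$ and
  $\card(B) \leq 2^{m}$.
\end{proposition}
\begin{proof}
  Say that two attributes are equivalent if, for each $x \in \X$, the
  header of $w(x)$ contains both or neither. Let $B$ be the set of
  equivalence classes, which we call \emph{blocks}; then
  $\card(B) \leq 2^{m}$. For $\beta \subseteq B$, let
  $\un{\beta} \subseteq A$ be the union of the blocks in $\beta$. The map
  $\beta \mapsto \un{\beta}$ is injective, it preserves unions and
  intersections, and its image contains the header of each $w(x)$.

  For each block $b$, the set
  \[
    D_{b} := \{\, g\restr{b} \mid
    g \text{ is a row of some $w(x)$ whose header includes } b \,\}
  \]
  has at most $n$ elements, so we can fix an injection
  $e_{b} : D_{b} \to E$. A \emph{glue over $\beta$} is a function
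  $f : \un{\beta} \to D$ such that $f\restr{b} \in D_{b}$ for each
  $b \in \beta$. Its \emph{code} $f^{*} \in E^{\beta}$ is defined by
  $f^{*}(b) := e_{b}(f\restr{b})$. Since the blocks are disjoint, a
  function on $\un{\beta}$ is the same thing as a family of functions, one
  on each block in $\beta$. Therefore:
  \begin{enumerate}
  \item[(a)] the map $f \mapsto f^{*}$ is a bijection from the glues over
    $\beta$ to $\prod_{b \in \beta} e_{b}(D_{b})$;
  \item[(b)] if $f$ is a glue over $\beta$ and $\gamma \subseteq \beta$,
    then $f\restr{\un{\gamma}}$ is a glue over $\gamma$, with code
    $f^{*}\restr{\gamma}$.
  \end{enumerate}
  Let $L$ be the set of tables $(\un{\beta},T)$ such that
  $\beta \subseteq B$ and $T$ is a set of glues over $\beta$. It contains
  $\bot$, $\top$, and each $w(x)$. Define $\varphi : L \to \R(E,B)$ by
  \[
    \varphi(\un{\beta},T) := (\beta,T^{*})\,,
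    \qquad\text{where } T^{*} := \{ f^{*} \mid f \in T \}\,.
  \]
  This map preserves $\bot$ and $\top$, and it is injective by (a). It
  remains to see that $L$ is closed under the two operations and that
  $\varphi$ preserves them. For headers, this follows from the properties
  of $\beta \mapsto \un{\beta}$. For rows, let
  $R_{i} = (\un{\beta_{i}},T_{i}) \in L$, $i = 1,2$.

  \emph{Joins.} Let $\gamma = \beta_{1} \cap \beta_{2}$. The rows of
  $R_{1} \vee R_{2}$ are the $f\restr{\un{\gamma}}$ with
  $f \in T_{1} \cup T_{2}$. By (b) they are glues, and their codes
  $f^{*}\restr{\gamma}$ are exactly the rows of
  $\varphi(R_{1}) \vee \varphi(R_{2})$.

  \emph{Meets.} Let $\beta = \beta_{1} \cup \beta_{2}$. As every block in
  $\beta$ belongs to $\beta_{1}$ or to $\beta_{2}$, each row of
  $R_{1} \land R_{2}$ is a glue over $\beta$. For the same reason, each row
  of $\varphi(R_{1}) \land \varphi(R_{2})$ lies in
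  $\prod_{b \in \beta} e_{b}(D_{b})$, and so is the code of a glue over
  $\beta$. Finally, for a glue $f$ over $\beta$, (a) and (b) give
  \[
    f\restr{\un{\beta_{i}}} \in T_{i}
    \quad\text{iff}\quad
    f^{*}\restr{\beta_{i}} \in T_{i}^{*}\,, \qquad i = 1,2\,.
  \]
  Thus $f$ is a row of $R_{1} \land R_{2}$ if and only if $f^{*}$ is a row
  of $\varphi(R_{1}) \land \varphi(R_{2})$.
\end{proof}

The main result follows by composing the two Propositions.

\begin{theorem}
  \label{thm:main}
  Let $t \leq s$ be an inclusion with $m$ variables, and let
  $k = \max(\size(t),\size(s))$. If the inclusion fails in some lattice
  $\R(D,A)$, then it fails in a finite lattice $\R(E,B)$ with
  \[
    \card(E) = \ell(t) \leq \size(t)\,, \qquad
    \card(B) \leq 2^{m} \leq 2^{k+1} \leq 2^{(k^{2}+3k)/2}\,.
  \]
\end{theorem}
\begin{proof}
  Let $\X$ be the set of variables of $t$ and $s$. By
  Proposition~\ref{prop:rows}, the inclusion fails under some
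  $w : \X \to \R(D,A)$ of weight at most $n = \ell(t)$. Let $\varphi$ be
  the embedding into $\R(E,B)$ given by Proposition~\ref{prop:columns}.
  Since embeddings commute with terms and reflect the order,
  \[
    \ev{t}{\varphi \circ w} = \varphi(\ev{t}{w}) \not\leq
    \varphi(\ev{s}{w}) = \ev{s}{\varphi \circ w}\,.
  \]
  For the bounds, note that $m \leq \ell(t) + \ell(s) \leq k+1$, and that
  $k+1 \leq (k^{2}+3k)/2$ because $k \geq 1$.
\end{proof}

\begin{remark}
  The lattice $\R(E,B)$ of the Theorem has at most $2^{2^{m}}$ headers, and
  at most $k^{2^{m}}$ possible rows over each header. It thus has at most
  $2^{2^{m} + k^{2^{m}}}$ elements, a triple exponential in $k$.
\end{remark}

\begin{corollary}
  It is decidable whether an equation holds in all the relational lattices.
\end{corollary}
\begin{proof}
  To decide $t \leq s$, test it under every valuation of its $m$ variables
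  in the finite lattices $\R(\{1,\ldots,\ell(t)\},\{1,\ldots,j\})$,
  $0 \leq j \leq 2^{m}$.
\end{proof}

\begin{remark}
  \label{rem:complexity}
  The proof also places this problem in \textsc{coNExpTime}. Indeed, the
  valuation $\varphi \circ w$ has weight at most $k$ and uses at most
  $2^{k+1}$ columns, so it can be guessed in exponential time. Under such a
  valuation, the value of a subterm $r$ has at most $(k+1)^{\ell(r)}$ rows,
  since numbers of rows are at worst multiplied by a meet and added by a
  join. Both terms can then be evaluated, and compared, in time
  $2^{O(k \log k)}$.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

We have derived the bounded finite model property of relational lattices,
and with it the decidability of their equational theory, from the defining
formulas of the two operations.

As noted in \cite{San18}, the result extends to the header constant
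$(\emptyset,\emptyset)$ of \cite{LMH}. Here this needs no further argument:
the constant has no row, so it behaves like $\bot$ in
Lemma~\ref{lem:witness}, and it is an element of $L$ preserved by
$\varphi$. The proof also shows where quasiequations, which are undecidable
\cite{LMH,San17}, escape the method. Merging columns preserves both the
truth and the failure of an equation under a valuation, but deleting rows
may falsify the premises of a quasiequation.

We do not claim that the bound of Remark~\ref{rem:complexity} is optimal.
The exact complexity of the theory and the existence of a finite equational
basis, two questions raised in \cite{San18}, are not settled here.

\end{document}
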